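\documentclass[12pt]{article}
\usepackage{amsmath,a4wide,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eA}{\epsilon_A}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Closed amplitudes and cutoff independent results for the radiative decays of axial-vector mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decay of an axial-vector meson into a pseudoscalar and a photon through vector-pseudoscalar loops is obtained in closed form in the hidden gauge formalism, for arbitrary masses and charges. We show that the existing expression for photon emission from the vector meson violates unitarity. We derive the correct one and confirm it by an independent calculation of its absorptive part. We then obtain two results that do not depend on how the divergent anomalous loop is regularized. The first is a sharp lower bound on the radiative width, which gives $\Gamma_{\pi\gamma}/\Gamma_{\rho\pi}\ge5.5\times10^{-4}$ for the $a_1^+(1260)$ and $4.9\times10^{-3}$ for the $h_1(1170)$. With a cutoff of natural size the $a_1$ lies within 20\% of its bound. The second is a finite relation between the two decays of the $b_1(1235)$, which turns the measured $\pi\gamma$ width into $\Gamma(b_1^0\to\eta_8\gamma)=390\pm100$~keV.
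\end{abstract}

\section{Introduction}

A photon couples to the constituents of a hadron in a known way, and radiative decays are therefore a common test of hadron structure. The test is clean when the loops that describe the decay converge. When they diverge, a short distance constant enters, and one must find out which statements survive it \cite{GHN}. Both situations occur for the light axial-vector mesons, which can be generated from the interaction of a vector meson ($V$) with a pseudoscalar ($P$) \cite{LK,ROS}.

Their decays into a pseudoscalar and a photon have been calculated in three schemes. Refs.~\cite{RHO,NRO} use a minimally coupled Proca field, add a tree diagram and drop divergent terms of the vector propagators. Ref.~\cite{LL} uses antisymmetric tensor fields, and its loops need a renormalization prescription. Nagahiro, Roca, Hosaka and Oset \cite{NRHO} use hidden gauge symmetry (HGS) \cite{Bando}, in which the loops with normal vertices are finite. They add a divergent loop with two anomalous vertices and find $133\pm70$~keV for $a_1^+\to\pi^+\gamma$ and $209\pm90$~keV for $b_1^+\to\pi^+\gamma$. The measured widths are $640\pm246$~keV \cite{Zielinski} and $230\pm60$~keV \cite{Collick}. To our knowledge this calculation has not been superseded. For the $a_1$, however, its divergent loop is larger than the sum of the finite ones.

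There are new reasons to return to the problem. The $a_1\pi\gamma$ coupling is a poorly known input to the radiative corrections in $\tau\to\pi\pi\nu$ \cite{tau}. BESIII has seen $b_1^0\to\eta\gamma$ and $h_1(1170)\to\pi^0\gamma$ in $J/\psi\to\gamma\eta\pi^0$ \cite{BES}. The $\rho\pi$ $S$ wave in photoproduction is being studied with coupled channels, so far with fitted production constants \cite{Yan}.

We go beyond Ref.~\cite{NRHO} in three respects. We evaluate all loops in closed form for any member of the multiplets. We correct the loop in which the vector meson radiates, which is the largest single contribution to both widths in that work. Finally, we derive results that hold for every value of the short distance constant. The framework is that of Ref.~\cite{NRHO}: one $VP$ loop with pointlike vertices. The vector mesons are treated as stable.

\section{The hidden gauge vertices for a real photon}

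Let $\phi$ and $V_\mu$ be the usual matrices of the pseudoscalar octet and the vector nonet, so that $\eta$ means $\eta_8$. Let $Q=\mathrm{diag}(2,-1,-1)/3$ and $g=M_V/2f$. The mass mixing of the vector mesons with the photon field ${\cal A}_\mu$ is removed by writing the hidden gauge field as $\hat V_\mu=V_\mu+(e/g)Q{\cal A}_\mu$. The kinetic mixing that remains vanishes for a real photon. Apart from mass terms, the part of the Lagrangian that we need is
\begin{align}
{\cal L}={}&\tfrac12\langle D_\mu\phi D^\mu\phi\rangle+ig\langle V^\mu[\phi,D_\mu\phi]\rangle
-\tfrac14\langle(D_\mu V_\nu-D_\nu V_\mu)^2\rangle\nonumber\\
&-ieF^{\mu\nu}\langle QV_\mu V_\nu\rangle
+\frac{G'}{\sqrt2}\epsilon^{\mu\nu\alpha\beta}\langle\partial_\mu\hat V_\nu\,\partial_\alpha\hat V_\beta\,\phi\rangle ,
\label{eq:L}
\end{align}
where $D_\mu=\partial_\mu+ie{\cal A}_\mu[Q,\cdot\,]$ and $e>0$. These are the interactions of Ref.~\cite{NRHO} with the signs of $e$ and $V$ reversed. We use physical masses, with $M_\omega=M_\rho$.

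We consider $A(P,\eA)\to P'(p)\,\gamma(k,\epsilon)$, with $P^2=s$ and $p^2=\mu^2$. In a given charge channel $j$, the vector and the pseudoscalar have masses $M,m$, charges $Q_V,Q_P$ and flavor matrices $v,\varphi$. If $u$ is the flavor matrix of $P'$, two traces occur,
\be
c_j=\langle u^\dagger[v,\varphi]\rangle,\qquad
d_j=\langle\{v,u^\dagger\}\{Q,\varphi\}\rangle .
\label{eq:cd}
\ee
They are listed in the Appendix. We denote the polarization of the vector meson by $\epsilon_V$, and the momenta of a radiating meson by $q$ and $q'=q-k$. The vertices are
\be
\begin{array}{ll}
A\to VP: & -ig_j\,\eA\cdot\epsilon_V,\\
VP(l)\to P'(p): & -igc_j\,(p+l)\cdot\epsilon_V,\\
VP\to P'\gamma: & iegc_j\,(2Q_P+Q_V)\,\epsilon\cdot\epsilon_V,\\
P(q)\to P(q')\gamma: & -2ieQ_P\,q\cdot\epsilon,\\
V_\alpha(q)\to V_\beta(q')\gamma: & ieQ_V\Gamma^{\alpha\beta},
\end{array}
\label{eq:rules}
\ee
where $g_j$ is the coupling of the resonance and
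\be
\Gamma^{\alpha\beta}=2q\cdot\epsilon\,g^{\alpha\beta}-\epsilon^\alpha(q+k)^\beta+(2k-q)^\alpha\epsilon^\beta .
\label{eq:Gamma}
\ee
For the propagators we write $D_P(l)=l^2-m^2$, $D_V(l)=l^2-M^2$ and $S^{\alpha\beta}(l)=g^{\alpha\beta}-l^\alpha l^\beta/M^2$. Contractions are written as matrix products, and $\int_q$ stands for $\int d^nq/(2\pi)^n$.

\section{Proof of gauge invariance}

The two triangle diagrams with normal vertices are
\begin{align}
I_P&=\int_q\frac{N_P}{D_V(P-q)D_P(q)D_P(q')}, & N_P&=2q\cdot\epsilon\;\eA S(P-q)(p+q'),\\
I_V&=\int_q\frac{N_V}{D_P(P-q)D_V(q)D_V(q')}, & N_V&=\eA S(q)\,\Gamma\,S(q')\,w ,
\end{align}
with $w=2p-q'$. We also need the two point functions
\be
\Pi=\int_l\frac{S(l)}{D_V(l)D_P(P-l)},\qquad
p\,\Sigma(p^2)=\int_l\frac{S(l)(2p-l)}{D_V(l)D_P(p-l)} .
\ee
The second one mixes $A$ with $P'$. As in Refs.~\cite{Kaloshin,RHO}, we require the mixing to vanish at $p^2=\mu^2$. This is achieved by a counterterm of the form $A^\mu D_\mu P'^\dagger$, which also contains a photon vertex. Emission from the resonance then gives zero, whatever its electromagnetic moments. Emission from $P'$ gives zero because $\eA\cdot P=0$. What is left is
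\be
i{\cal M}_j=-eg\,g_jc_j\Big[Q_PI_P+Q_VI_V-(2Q_P+Q_V)\,\eA\Pi\epsilon
+(Q_P+Q_V)\,\Sigma(\mu^2)\,\eA\cdot\epsilon\Big].
\label{eq:sum}
\ee

Now replace $\epsilon$ by $k$. We have $2q\cdot k=D_P(q)-D_P(q')$. Likewise $\Gamma$ becomes the difference of the inverse propagators $D_V(l)g^{\alpha\beta}-l^\alpha l^\beta$ at $l=q$ and $l=q'$, so that
\be
\frac{S(q)\,\Gamma\,S(q')}{D_V(q)D_V(q')}\to\frac{S(q')}{D_V(q')}-\frac{S(q)}{D_V(q)} .
\ee
Each triangle collapses to two bubbles, and with $\eA\cdot P=0$ we get
\be
I_P\to\Sigma(\mu^2)\,\eA\cdot p+2\,\eA\Pi k,\qquad
I_V\to\Sigma(\mu^2)\,\eA\cdot p+\eA\Pi k .
\ee
The bracket in Eq.~(\ref{eq:sum}) becomes $(Q_P+Q_V)\Sigma(\mu^2)\,\eA\cdot(p+k)=0$. The proof uses the full vector propagators and no model for the $AA\gamma$ vertex.

The only available structures are $\eA\cdot\epsilon$ and $k\cdot\eA\,P\cdot\epsilon$. Gauge invariance therefore implies
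\be
{\cal M}=T\,{\cal F},\qquad
{\cal F}=\eA\cdot\epsilon-\frac{k\cdot\eA\;P\cdot\epsilon}{P\cdot k},\qquad
\Gamma_{P'\gamma}=\frac{|\vec k|}{12\pi s}|T|^2 .
\label{eq:T}
\ee

\section{The loops with normal vertices}

By Eq.~(\ref{eq:T}) it is enough to find the coefficient of $k\cdot\eA\,P\cdot\epsilon$, a method familiar from radiative $\phi$ decays \cite{CIK}. In this section $\simeq$ means equality up to terms whose integral is proportional to $\eA\cdot\epsilon$.

In $N_P$ we use
\be
(P-q)\cdot(p+q')=(\zeta-1)M^2-D_P(q'),\qquad
\zeta=\frac{M^2+\mu^2-m^2}{M^2}.
\ee
The term with $D_P(q')$ leaves an integral that does not depend on $k$. Hence
\be
N_P\simeq-4\,k\cdot\eA\;q\cdot\epsilon+2\zeta\,q\cdot\eA\;q\cdot\epsilon .
\label{eq:NP}
\ee

For $N_V$, Eq.~(\ref{eq:Gamma}) gives
\be
q\Gamma=(q\cdot\epsilon)\,q'-q'^2\epsilon,\qquad
\Gamma q'=(q\cdot\epsilon)\,q-q^2\epsilon,\qquad q\Gamma q'=0 .
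\ee
There is thus no term in $1/M^4$, and
\be
N_V=\eA\Gamma w-\frac{q\cdot\eA}{M^2}\big[q\cdot\epsilon\;q'\cdot w-q'^2\,\epsilon\cdot w\big]
-\frac{q'\cdot w}{M^2}\big[q\cdot\epsilon\;q\cdot\eA-q^2\,\eA\cdot\epsilon\big].
\ee
We insert $q'\cdot w=(\zeta-1)M^2-D_P(P-q)$, $q'^2=M^2+D_V(q')$ and $\epsilon\cdot w=(2P-q)\cdot\epsilon$. The terms with $D_P(P-q)$ leave integrals independent of $P$, and the term with $D_V(q')$ leaves one independent of $k$. None of them contributes. Since
\be
\eA\Gamma w\simeq-2q\cdot\epsilon\;(k+q)\cdot\eA+(2k-q)\cdot\eA\;\epsilon\cdot w ,
\ee
the remaining terms add up to
\be
N_V\simeq4\,k\cdot\eA\;(P-q)\cdot\epsilon-2\zeta\,q\cdot\eA\;q\cdot\epsilon .
\label{eq:NV}
\ee

All our triangles can be parametrized in the same way. Let $m_a$ be the mass of the spectator, and $m_b,m_c$ those of the radiating line before and after the emission. We give them the Feynman parameters $z$, $1-z-y$ and $y$. The shift is $q=\ell+zP+yk$, and the denominator is $(\ell^2-\Delta)^3$, with
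\begin{gather}
\Delta=\Delta_s(z)+y\,(s-\mu^2)(z+z_0),\qquad z_0=\frac{m_c^2-m_b^2}{s-\mu^2},\label{eq:Delta}\\
\Delta_s(z)=zm_a^2+(1-z)m_b^2-z(1-z)s-i0 .\nonumber
\end{gather}
In Eqs.~(\ref{eq:NP}) and (\ref{eq:NV}) the terms quadratic in $\ell$ only give $\eA\cdot\epsilon$. We may therefore set $q\cdot\eA=y\,k\cdot\eA$ and $q\cdot\epsilon=z\,P\cdot\epsilon$. Using $2\int_\ell(\ell^2-\Delta)^{-3}=-i/(16\pi^2\Delta)$ we obtain
\be
T_j^{\rm normal}=\frac{eg}{16\pi^2}\,g_jc_j\,(Q_PL_P-Q_VL_V),
\ee
where
\begin{align}
L_P&=(s-\mu^2)\int_0^1\!dz\int_0^{1-z}\!\!dy\,\frac{2z-\zeta yz}{\Delta}=2J_0-\zeta K,
\label{eq:LP}\\
L_V&=(s-\mu^2)\int_0^1\!dz\int_0^{1-z}\!\!dy\,\frac{2(1-z)-\zeta yz}{\Delta}=2(C-J_0)-\zeta K .
\label{eq:LV}
\end{align}
Here $(m_a,m_b,m_c)$ is $(M,m,m)$ in $L_P$ and $(m,M,M)$ in $L_V$. The functions $J_0$, $C$ and $K$, and the function $J_1$ used below, are given in the Appendix in terms of logarithms and dilogarithms.

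\section{The loop with anomalous vertices}

The pseudoscalar can also emit the photon and turn into a vector meson of mass $M'$ and momentum $r$, which joins $V$ to form $P'$. Contracting the two Levi-Civita tensors gives the tree amplitude
\be
{\cal M}_{VP\to P'\gamma}=eg\,\xi\,d_j\,\frac{N_A}{M'^2-r^2},\qquad
\xi=\frac{G'^2}{2g^2}=\frac{g_{\omega\pi\gamma}^2}{e^2}.
\ee
Here $N_A$ is the determinant of the scalar products of $(p,\epsilon_V,r)$ with $(k,\epsilon,r)$. It vanishes for $\epsilon_V\propto p-r$, so inside the loop $\epsilon_V$ is simply replaced by $\eA$.

We take $(m_a,m_b,m_c)=(M,m,M')$ and shift $r=\ell+zp-(1-z-y)k$. After averaging over the directions of $\ell$,
\begin{align}
N_A&\to P\cdot k\;{\cal F}\Big[\frac{n-2}{n}\,\ell^2-z(1-z-y)\,P\cdot k\Big]\nonumber\\
&=\frac{P\cdot k}{2}\,{\cal F}\Big[r^2-z^2\mu^2+\frac{n-4}{n}\,\ell^2\Big],
\end{align}
where $r^2$ is also averaged. The last term gives a constant independent of the masses. In the first we write $r^2=(r^2-M'^2)+M'^2$, which isolates the scalar $VP$ loop
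\be
B(s)=-\int_0^1dz\,\ln\frac{\Delta_s(z)}{\nu^2} .
\ee
The scale $\nu$ absorbs the divergence and the constant. The full amplitude is then
\be
\boxed{\;T=\frac{eg}{16\pi^2}\sum_jg_j\Big[c_j\,(Q_PL_P-Q_VL_V)-d_jL_A\Big]\;}
\label{eq:master}
\ee
with
\begin{align}
L_A&=\frac{\xi}{4}(s-\mu^2)\Big[B-\int_0^1\!dz\int_0^{1-z}\!\!dy\,\frac{M'^2-z^2\mu^2}{\Delta}\Big]\nonumber\\
&=\frac{\xi}{4}\Big[(s-\mu^2)B-(M'^2-\mu^2z_0^2)\,C+\mu^2(J_1-z_0J_0)\Big].
\label{eq:LA}
\end{align}

A change of $\nu$ adds to $T$ a constant times $s-\mu^2$. For the $a_1$ this is also the amplitude of the chirally invariant operator $\langle A_{\mu\nu}f_-^{\mu\nu}\rangle$ of Ref.~\cite{Ecker}. Neither gauge invariance nor chiral symmetry can fix this constant, and a compact $q\bar q$ component would contribute to it.

\section{Comparison with the previous calculation}

The integrals in Eqs.~(\ref{eq:LP}) and (\ref{eq:LA}) agree with those of Ref.~\cite{NRHO}, but Eq.~(\ref{eq:LV}) does not. In our notation, with their $x=1-z$, the amplitude for their Fig.~6 (arXiv version) has the numerator
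\be
\tfrac12\big[5(1-z)-y-\zeta yz\big]\qquad\hbox{instead of}\qquad 2(1-z)-\zeta yz .
\label{eq:old}
\ee
Unitarity decides between the two, since the absorptive part follows from a tree amplitude and needs no regularization.

Consider $V(q_1)P(q_2)\to P'\gamma$ on shell, in the center of mass frame, with $\epsilon\cdot P=0$. In units of $egc_j$, the contact term and the emissions from $P$ and from $V$ give, respectively,
\be
(2Q_P+Q_V)\,\epsilon\cdot\epsilon_V,\qquad
2Q_P\frac{q_2\cdot\epsilon\;p\cdot\epsilon_V}{q_2\cdot k},\qquad
Q_V\Big[\epsilon\cdot\epsilon_V+2\,\frac{q_1\cdot\epsilon\;p\cdot\epsilon_V-P\cdot k\;\epsilon\cdot\epsilon_V}{q_1\cdot k}\Big].
\ee
Their sum is
\be
{\cal M}=2egc_j\Big(\frac{Q_P}{q_2\cdot k}-\frac{Q_V}{q_1\cdot k}\Big)
\big(q_2\cdot k\;\epsilon\cdot\epsilon_V+q_2\cdot\epsilon\;p\cdot\epsilon_V\big).
\label{eq:Born}
\ee
This has the factorized form known for particles of gyromagnetic ratio 2 \cite{zero}.

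Let $\bar q$, $E_V$ and $E_P$ be the momentum and energies of the pair, $\theta$ the scattering angle and $\sigma=2\bar q/\sqrt s$. We multiply the last factor of Eq.~(\ref{eq:Born}) by the vertex $-\eA\cdot\epsilon_V$, sum over $\epsilon_V$ and average over the azimuth. The result is
\be
\eA\cdot\epsilon\;\big[q_2\cdot k-\tfrac14\zeta\,\bar q^{\,2}\sin^2\theta\big].
\ee
Define $\ell_{P,V}=\ln[(E_{P,V}+\bar q)/(E_{P,V}-\bar q)]$. The averages over $\theta$ are
\be
\overline{\Big(\frac{P\cdot k}{q_1\cdot k}\Big)}=\frac{\ell_V}{\sigma},\qquad
\overline{\Big(\frac{\bar q^{\,2}\sin^2\theta}{q_1\cdot k}\Big)}=\frac{2\bar qE_V-M^2\ell_V}{2\bar q\,|\vec k|},
\ee
and similarly for $q_2$. Multiplying by the phase space factor $\sigma/16\pi$ we find
\begin{align}
\im L_P&=\pi\Big[2\sigma-\zeta\,\frac{2\bar qE_P-m^2\ell_P}{s-\mu^2}\Big],\label{eq:ImP}\\
\im L_V&=\pi\Big[2(\ell_V-\sigma)-\zeta\,\frac{2\bar qE_V-M^2\ell_V}{s-\mu^2}\Big].\label{eq:ImV}
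\end{align}

By Eq.~(\ref{eq:Ims}) of the Appendix, these are exactly the imaginary parts of Eqs.~(\ref{eq:LP}) and (\ref{eq:LV}), for all masses and energies. The first numerator in Eq.~(\ref{eq:old}) fails the test. At threshold $\Delta$ vanishes only at $y=0$, where that numerator is $5/4$ of ours, so the absorptive part is too large by this factor. The error matters most for the $a_1$, where $L_P$ and $L_V$ partly cancel.

\section{Results independent of the regularization}

\subsection{A lower bound on the width}

Take real couplings $g_j$ at $s=M_A^2$ and a stable final meson. A closed channel then gives a real contribution to Eq.~(\ref{eq:master}). So does a change of $\nu$, and by time reversal invariance so does any local $AP'\gamma$ coupling. Hence $\im T$ comes from the open channels alone. It is fixed by Eqs.~(\ref{eq:ImP}) and (\ref{eq:ImV}) and by
\be
\im L_A=\frac{\pi\xi}{4}\Big[(s-\mu^2)\sigma-(M'^2-\mu^2z_0^2)\ln\frac{z_++z_0}{z_-+z_0}
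+\mu^2\sigma\Big(\frac{E_P}{\sqrt s}-z_0\Big)\Big],
\ee
where $z_\pm=(E_P\pm\bar q)/\sqrt s$.

Suppose that one isospin channel is open, with coupling $g_{VP}$, and write $T=eg\,g_{VP}\Lambda/16\pi^2$. The same vertex gives the strong width $\Gamma_{VP}=g_{VP}^2\,\bar q\kappa/8\pi s$, with $\kappa=1+\bar q^{\,2}/3M^2$. The coupling cancels in the ratio, and
\be
\boxed{\;R\equiv\frac{\Gamma_{P'\gamma}}{\Gamma_{VP}}
=\frac{\alpha g^2}{96\pi^3}\,\frac{|\vec k|}{\bar q\kappa}\,|\Lambda|^2
\;\ge\;R_{\min}=\frac{\alpha g^2}{96\pi^3}\,\frac{|\vec k|}{\bar q\kappa}\,(\im\Lambda)^2 .\;}
\label{eq:bound}
\ee
The bound is sharp, because one value of the local constant makes $\re\Lambda=0$. The argument is that of the unitarity bounds on $\pi^0\to e^+e^-$ and $K_L\to\mu^+\mu^-$ \cite{unit}. It does not require the resonance to be a molecule.

The flavor coefficients of the Appendix give, up to an overall sign,
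\begin{align}
a_1^+\to\pi^+\gamma:\quad&\Lambda=(L_P-L_V+L_A)_{\rho\pi}
+\frac{g_{K^*K}}{\sqrt2\,g_{\rho\pi}}(L_P-L_V+L_A)_{K^*K},\label{eq:a1}\\
h_1\to\pi^0\gamma:\quad&\Lambda=\sqrt{2/3}\;(2L_P+2L_V+L_A)_{\rho\pi}+\dots,\\
K_1^0\to K^0\gamma:\quad&\Lambda=\sqrt{2/3}\;(L_P+L_V)_{K^*\pi}+\dots,
\end{align}
where the dots stand for other channels. In the last line the two anomalous $K^*\pi$ loops have cancelled.

\subsection{Broad resonances}

For a broad state the coupling should be defined at the pole. Take one channel with the separable scattering amplitude $t(s)\,\vec\epsilon_V\cdot\vec\epsilon_V^{\;\prime}$ of Ref.~\cite{ROS}. The angular average of $\sum\epsilon_V^i\epsilon_V^j$ is $\kappa\delta^{ij}$, so elastic unitarity requires $t=16\pi e^{i\delta}\sin\delta/(\sigma\kappa)$.

We add the rescattering term to the tree amplitude for $VP\to P'\gamma$, and project the sum on the vertex $-\eA\cdot\epsilon_V$ as in Section~6. The coefficient of $\cal F$ is
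\be
\frac{eg}{16\pi^2}\Big[\frac{16\pi}{\sigma}\,\im\Lambda+\kappa\,t\,\Lambda\Big]
=\frac{eg}{\pi\sigma}\,e^{i\delta}\big[\cos\delta\;\im\Lambda+\sin\delta\;\re\Lambda\big].
\label{eq:Watson}
\ee
It satisfies Watson's theorem, which would not be true with the first numerator of Eq.~(\ref{eq:old}).

The residue at a pole $s_R$ of $t$ shows that the radiative coupling is Eq.~(\ref{eq:master}) continued to $s_R$. A change of $\nu$ shifts $\Lambda/(s-\mu^2)$ by a real number, also at complex $s$. Therefore
\be
\Big|\frac{\Lambda(s_R)}{s_R-\mu^2}\Big|\ \ge\ \Big|\im\frac{\Lambda(s_R)}{s_R-\mu^2}\Big| ,
\label{eq:pole}
\ee
and the right hand side does not depend on $\nu$.

\subsection{A finite relation for the $b_1$}

The $b_1$ couples to $K^*K$, $\omega\pi$, $\rho\eta$ and $\phi\pi$. The last channel has $c_j=d_j=0$. For a final meson of mass $\mu$ define
\be
h(\mu)=\frac{1}{s-\mu^2}\Big[\frac{g_{K^*K}}{\sqrt2}\Big(L_P+L_V-\frac{L_A}{3}\Big)_{K^*K}
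+\frac{\sqrt2}{3}\,g_{\omega\pi}(L_A)_{\omega\pi}
+\frac{\sqrt6}{9}\,g_{\rho\eta}(L_A)_{\rho\eta}\Big].
\label{eq:h}
\ee
Inserting Table~\ref{tab:flavor} in Eq.~(\ref{eq:master}), one finds channel by channel
\be
T_{b_1^+\to\pi^+\gamma}=-\frac{eg}{16\pi^2}(s-m_\pi^2)\,h(m_\pi),\qquad
T_{b_1^0\to\eta\gamma}=-\sqrt3\,\frac{eg}{16\pi^2}(s-m_\eta^2)\,h(m_\eta).
\label{eq:b1}
\ee
No SU(3) relation among the couplings has been used.

By Eq.~(\ref{eq:LA}), the divergent functions $B(s)$ enter $h(\mu)$ with coefficients independent of $\mu$. Hence $h(m_\eta)-h(m_\pi)$ is finite and independent of the regularization, even if each channel has its own $\nu$. An SU(3) invariant local coupling has the flavor structure $\langle b_1\{Q,\phi\}\rangle$ and gives the same ratio $\sqrt3$, so it also drops out of the difference.

\section{Numerical results}

The numbers below follow from substitution in the closed formulas. The masses of $\pi$, $K$, $\eta$, $\rho$ and $K^*$ are taken as $138$, $496$, $548$, $775$ and $894$~MeV. We use $g=4.2$ and $\xi=5.4$~GeV$^{-2}$, which reproduce the $\rho\to\pi\pi$ and $\omega\to\pi^0\gamma$ widths \cite{PDG}. As reference scale we take $\nu_0=835$~MeV, equivalent to the subtraction constant $a=-1.85$ of Ref.~\cite{ROS} at $900$~MeV. The loop functions are given in Table~\ref{tab:loops} and the bounds in Table~\ref{tab:bounds}.

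\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc}
$P'$ & loop & $L_P$ & $L_V$ & $L_A$\\\hline\hline
$\pi$ & $\rho\pi$, $\omega\pi$ & $1.391+3.174i$ & $3.066+1.784i$ & $1.906+1.412i$\\
 & $K^*K$ & $1.526$ & $2.048$ & $0.326$\\
 & $\rho\eta$ & & & $1.019$\\\hline
$\eta$ & $\omega\pi$ & & & $1.624+1.103i$\\
 & $K^*K$ & $1.274$ & $1.706$ & $0.286$\\
 & $\rho\eta$ & & & $0.862$
\end{tabular}
\caption{Loop functions at $\sqrt s=1230$~MeV and $\nu=\nu_0$.}
\label{tab:loops}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & $a_1^+(1260)\to\pi^+\gamma$ & $h_1(1170)\to\pi^0\gamma$ & $K_1^0(1400)\to K^0\gamma$\\\hline\hline
$M_A$ [MeV] & 1230 & 1166 & 1403\\
$\im L_P,\ \im L_V$ & $3.17,\ 1.78$ & $2.94,\ 1.43$ & $2.95,\ 1.66$\\
$\im L_A$ & 1.41 & 1.04 & cancels\\
$\im\Lambda$ & 2.80 & 7.97 & 3.76\\\hline
$R_{\min}$ & $5.5\times10^{-4}$ & $4.9\times10^{-3}$ & $8.8\times10^{-4}$\\
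$R_{\min}$ for $\xi=0$ & $1.3\times10^{-4}$ & $3.9\times10^{-3}$ & $8.8\times10^{-4}$\\\hline
$\Gamma_{VP}$ assumed [MeV] & 400 & 375 & 164\\
lower bound [keV] & 220 & 1850 & 144\\
experiment [keV] & $640\pm246$ \cite{Zielinski} & & $281\pm47$ \cite{KTeV}
\end{tabular}
\caption{Lower bounds from Eq.~(\ref{eq:bound}). Those for $\xi=0$ hold for any $\xi\ge0$. The last column is only indicative, since it omits the small open channels $\rho K$ and $\omega K$.}
\label{tab:bounds}
\end{table}

Both measured widths in Table~\ref{tab:bounds} respect the bounds. The bound for the $h_1(1170)$ comes mostly from the normal vertices. If $\rho\pi$ dominates its width, the bound is more than twice the earlier molecular prediction, $837\pm134$~keV \cite{NRO}.

For the $a_1$ we take the SU(3) ratio $g_{K^*K}/g_{\rho\pi}=1/\sqrt2$, close to the value $0.68$ of Ref.~\cite{LL}. Eq.~(\ref{eq:a1}) gives
\be
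\Lambda=0.13+3.03\ln\frac{\nu^2}{\nu_0^2}+2.80\,i,\qquad
R=6.97\times10^{-5}\,|\Lambda|^2 .
\ee
The reference scale falls almost exactly at the minimum. For $0.7\le\nu\le1$~GeV,
\be
R=(5.5\hbox{--}6.5)\times10^{-4},\qquad
\Gamma(a_1^+\to\pi^+\gamma)=(220\hbox{--}260)~{\rm keV}\times\frac{\Gamma_{\rho\pi}}{400~{\rm MeV}} .
\label{eq:a1res}
\ee
The range shows the dependence on $\nu$ only. The change from the $133\pm70$~keV of Ref.~\cite{NRHO} is not due to $L_V$ alone. That work takes $g_{\rho\pi}$ from a pole well below the physical mass and folds with a mass distribution, whereas we normalize to the strong width.

To see the effect of the large $a_1$ width we use Eq.~(\ref{eq:pole}) for the $\rho\pi$ loop with massless pions. With $x=s/M^2$ and $J=1+(1/x-1)\ln(1-x)$, our formulas reduce to
\be
\Lambda=\frac12+\Big(4+\frac1x\Big)J-\Big(2+\frac1x\Big)\Li(x)
+\frac{\xi M^2}{4}\big[xJ-\Li(x)\big]+\hbox{(real constant)}\times x .
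\ee
One finds $\im(\Lambda/x)=1.15$ at $\sqrt s=1230$~MeV, and $1.29$ at the second sheet pole $\sqrt{s_R}=1209-288i$~MeV \cite{JPAC}. The bound on the coupling changes by only 12\%.

Eq.~(\ref{eq:a1res}) is still about $1.6$ standard deviations below the measurement, and we do not explain its central value. Eq.~(\ref{eq:Watson}) shows that the comparison needs care. At $\delta=\pi/2$ the photoproduction amplitude measures $\re\Lambda$, whereas the width measures $|\Lambda|$. A state that saturates the bound thus gives a zero in the isospin 1 wave instead of a peak. The same interference is known in diffractive $a_1$ production \cite{BB}. In addition, the $\rho^0\pi^+$ final state contains an isospin 2 amplitude. Its tree term, $\im(L_P+L_V-L_A)=3.55$, is larger than the isospin 1 one.

For the $b_1$ we use two sets of couplings, shown in Table~\ref{tab:b1}. Set I consists of the moduli of the residues of Ref.~\cite{ROS}. Set II is that of Ref.~\cite{LL}, converted to our normalization. In both sets the relative signs are those of SU(3), which are positive in our phases.

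\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
 & set I & set II\\\hline\hline
$g_{K^*K},\ g_{\omega\pi},\ g_{\rho\eta}$ [GeV] & $6.17,\ 1.89,\ 3.08$ & $7.31,\ 3.65,\ 4.00$\\
$h(m_\pi)$ at $\nu_0$ [GeV$^{-1}$] & $11.83+0.84i$ & $14.93+1.63i$\\
$h(m_\eta)-h(m_\pi)$ [GeV$^{-1}$] & $0.34-0.03i$ & $0.45-0.06i$\\\hline
$\Gamma_{\pi\gamma}$ at $\nu_0$ [keV] & 217 & 347\\
$\Gamma_{\eta\gamma}/\Gamma_{\pi\gamma}$ at $\nu_0$ & 1.70 & 1.70\\\hline
$\Gamma_{\eta\gamma}$ for $\Gamma_{\pi\gamma}=230$~keV [keV] & 390 & 396
\end{tabular}
\caption{Radiative decays of the $b_1(1235)$.}
\label{tab:b1}
\end{table}

The absolute $\pi\gamma$ width depends on the couplings. Set I agrees with experiment and set II is two standard deviations high. The relation between the two decays hardly depends on them. The measured width fixes $|h(m_\pi)|=12.2\pm1.6$~GeV$^{-1}$, and Eq.~(\ref{eq:b1}) then gives
\be
\Gamma(b_1^0\to\eta_8\gamma)=390\pm100~{\rm keV},
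\ee
where the error is that of the input. We have taken $\re h>0$, as the loops indicate. The other sign would give about $345$~keV. The ratio $1.70$ lies 6\% above the SU(3) value with physical phase space, and is to be compared with $2.7$ in Ref.~\cite{NRO}. The singlet component of the physical $\eta$ has its own local coupling and is not covered by this relation.

\section{Conclusions}

Eq.~(\ref{eq:master}) gives in closed form the hidden gauge amplitude for the decay of an axial-vector meson into a pseudoscalar and a photon through $VP$ loops. It is gauge invariant with the full vector propagators. It also satisfies two body unitarity, which the previous expression for the charged vector loop did not.

The anomalous loop brings in a constant that the symmetries leave free. Two results hold for any value of it. One is the bound of Eq.~(\ref{eq:bound}), which the $a_1$ nearly saturates for natural cutoffs and which requires a radiative width of about 2~MeV or more for the $h_1(1170)$. The other is the relation between $b_1\to\pi\gamma$ and $b_1\to\eta_8\gamma$. The $h_1$ and $b_1^0$ decays can be studied in the BESIII data.

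These results are derived within the one loop framework and are not theorems of QCD. Form factors, an independent $D$ wave vertex, the widths of the vector mesons and open channels other than $VP$ would modify the absorptive part, and we have not evaluated them.

\section*{Appendix}

The denominator in Eq.~(\ref{eq:Delta}) is linear in $y$, and at $y=1-z$ it equals
\be
\Delta_\mu(z)=zm_a^2+(1-z)m_c^2-z(1-z)\mu^2-i0 .
\ee
With $\lambda(z)=\ln\Delta_\mu-\ln\Delta_s$ we have
\be
(s-\mu^2)\int_0^{1-z}\frac{dy}{\Delta}=\frac{\lambda}{z+z_0},\qquad
(s-\mu^2)\int_0^{1-z}\frac{yz\,dy}{\Delta}\bigg|_{z_0=0}=1-z-\frac{\Delta_s\,\lambda}{z(s-\mu^2)} .
\ee
The closed forms in Eqs.~(\ref{eq:LP}), (\ref{eq:LV}) and (\ref{eq:LA}) follow with the definitions
\begin{gather}
J_0=\int_0^1\lambda\,dz,\qquad J_1=\int_0^1z\lambda\,dz,\qquad C=\int_0^1\frac{\lambda\,dz}{z+z_0},\\
K=\frac12-\frac{m_b^2\,C+(m_a^2-m_b^2-s)J_0+sJ_1}{s-\mu^2}.
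\end{gather}

Let $z_\pm$ be the zeros of $\Delta_s$ and $z'_\pm$ those of $\Delta_\mu$, and write
\be
{\sum}'f=f(z_+)+f(z_-)-f(z'_+)-f(z'_-).
\ee
The two polynomials coincide at $z=1$ and at $z=-z_0$. Factorizing them about the first point for $J_0$ and $J_1$, and about the second for $C$, we get
\begin{gather}
J_0={\sum}'z\ln\Big(1-\frac1z\Big),\qquad
J_1=\frac12{\sum}'\Big[z+z^2\ln\Big(1-\frac1z\Big)\Big],\\
C={\sum}'\Big[\Li\Big(\frac{1+z_0}{z+z_0}\Big)-\Li\Big(\frac{z_0}{z+z_0}\Big)\Big],\qquad
B=2-\ln\frac{m_a^2}{\nu^2}+\sum_\pm z_\pm\ln\Big(1-\frac1{z_\pm}\Big).
\end{gather}

For a stable final meson $\Delta_\mu>0$ on $[0,1]$, so $\lambda$ is real below threshold. Above threshold, $\im\lambda=\pi$ between $z_\pm=(E_b\pm\bar q)/\sqrt s$, where $E_b$ is the energy of the radiating meson. Therefore
\begin{gather}
\im J_0=\im B=\pi\sigma,\qquad \im J_1=\frac{\pi\sigma E_b}{\sqrt s},\qquad
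\im C=\pi\ln\frac{z_++z_0}{z_-+z_0},\nonumber\\
\im K=\pi\,\frac{2\bar qE_b-m_b^2\ln(z_+/z_-)}{s-\mu^2}.
\label{eq:Ims}
\end{gather}

The flavor matrix of a meson is the coefficient of its field in $\phi$ or $V_\mu$. The traces of Eq.~(\ref{eq:cd}) are collected in Table~\ref{tab:flavor}. In these phases the isospin states with more than one component are
\begin{align*}
a_1^+:&\quad(\rho^0\pi^+-\rho^+\pi^0)/\sqrt2,\qquad(K^{*+}\bar K^0-\bar K^{*0}K^+)/\sqrt2,\\
b_1^+:&\quad(K^{*+}\bar K^0+\bar K^{*0}K^+)/\sqrt2,\\
b_1^0:&\quad(K^{*+}K^-+K^{*-}K^+-K^{*0}\bar K^0-\bar K^{*0}K^0)/2,\\
h_1:&\quad(\rho^+\pi^-+\rho^-\pi^++\rho^0\pi^0)/\sqrt3,\\
K_1^0:&\quad(\sqrt2\,K^{*+}\pi^--K^{*0}\pi^0)/\sqrt3 .
\end{align*}

\begin{table}[ht]
\centering
\begin{tabular}{cl|ccc}
$P'$ & channel & $c_j$ & $d_j$ & $M'$\\\hline\hline
$\pi^+$ & $\rho^0\pi^+$ & $\sqrt2$ & 0 & \\
 & $\rho^+\pi^0$ & $-\sqrt2$ & $\sqrt2$ & $M_\rho$\\
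 & $K^{*+}\bar K^0$ & 1 & $-2/3$ & $M_{K^*}$\\
 & $\bar K^{*0}K^+$ & $-1$ & $1/3$ & $M_{K^*}$\\
 & $\omega\pi^+$ & 0 & $\sqrt2/3$ & $M_\rho$\\
 & $\rho^+\eta$ & 0 & $\sqrt6/9$ & $M_\rho$\\\hline
$\eta$ & $K^{*\pm}K^\mp$ & $\pm\sqrt{3/2}$ & $-\sqrt6/18$ & $M_{K^*}$\\
 & $K^{*0}\bar K^0$, $\bar K^{*0}K^0$ & -- & $\sqrt6/9$ & $M_{K^*}$\\
 & $\omega\pi^0$ & -- & $\sqrt{2/3}$ & $M_\rho$\\
 & $\rho^0\eta$ & -- & $\sqrt2/3$ & $M_\rho$\\\hline
$\pi^0$ & $\rho^\pm\pi^\mp$ & $\pm\sqrt2$ & 0 & \\
 & $\rho^0\pi^0$ & -- & $\sqrt2$ & $M_\rho$\\\hline
$K^0$ & $K^{*+}\pi^-$ & $-1$ & $1/3$ & $M_\rho$\\
 & $K^{*0}\pi^0$ & -- & $\sqrt2/3$ & $M_\rho$
\end{tabular}
\caption{Flavor coefficients. A dash means that both mesons are neutral, so that $c_j$ is not needed.}
\label{tab:flavor}
\end{table}

\end{document}
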